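\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts}
\usepackage[english]{babel}

\newcommand\C{{\mathbb C}}
\newcommand\ovl{\overline}
\newcommand\p{\varphi}
\newcommand\e{\varepsilon}
\newcommand\z{\zeta}
\newcommand\Om{\Omega}
\newcommand\Th{\Theta}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Blaschke-type conditions via Harnack's inequality]
{Blaschke-type conditions outside an $r$-convex set via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Favorov and Golinskii proved a Blaschke-type condition for the Riesz measure of a function which is subharmonic
outside an $r$-convex compact set and whose growth is controlled by the distance to that set. We give a short proof
of their theorem, in a slightly sharper form. The lower bound for the Green's function comes from two applications of
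Harnack's inequality. The connectedness of the outer neighborhoods, which is the longest step of the original
argument, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Blaschke \cite{Bla}, the zeros $z_n$ of a bounded analytic function $f\not\equiv0$ in the unit disk
satisfy $\sum(1-|z_n|)<\infty$. Versions of this condition for functions that grow near a given part of the circle
were found in \cite{bgk, fg09}, with a view to eigenvalue estimates. A perturbation determinant, however, is defined
outside the spectrum of an operator, and this led Favorov and Golinskii \cite{FG} to the following setting.

Let $E\subset\C$ be a nonempty compact set whose complement $\Om=\ovl\C\backslash E$ is connected. Write
$$ d(z)={\rm dist}(z,E), \quad d(\infty)=\infty, \qquad \Om_t=\{z\in\ovl\C:\ d(z)>t\}, $$
and let $B(x,R)$ be the open disk with center $x$ and radius $R$. Fix a positive decreasing function $\psi$ on
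$(0,\infty)$ with $\psi(0+)=+\infty$. We consider subharmonic functions $v$ on $\Om$ such that, for some $K_v>0$,
\begin{equation}\label{growth}
v(z)\le K_v\,\psi(d(z)), \quad z\in\C\backslash E, \qquad v(\infty)=0.
\end{equation}
The Riesz measure of $v$ is denoted by $\mu=(2\pi)^{-1}\Delta v$. The geometric assumption on $E$ goes back to
Perkal \cite{Per}.

\begin{definition}
Let $r>0$. The set $E$ is $r$-convex if $\C\backslash E$ is a union of open disks of radius $r$.
\end{definition}

The main result of \cite{FG}, on which the spectral applications of that paper rest, is the following.

\begin{theoremA}
Suppose that $E$ is $r$-convex, $\Om$ is connected, and $v$ satisfies \eqref{growth}. Let $\p$ be absolutely
continuous, increasing and positive for $t>0$. Assume that $\p_1(t)=\p(t)/t$ increases near the origin,
$\p_1(0+)=0$, and
\begin{equation}\label{cond}
\int_0^{1}\p_1'(t)\,\psi(t/5)\,dt+\int_{1}^\infty\p'(t)\,\psi(t/3)\,dt<\infty.
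\end{equation}
Then
$$ \int_\Om\p(d(\z))\,\mu(d\z)\le C(E,\psi,\p)\,K_v. $$
\end{theoremA}

The equality $\p_1(0+)=0$ is tacit in \cite{FG}, where the proof uses $\p_1(x)=\int_0^x\p_1'(t)\,dt$. The statement
is false without it, as the example in Section~\ref{s4} shows.

The proof in \cite{FG} has three parts. First, $\Om_t$ is shown to be connected for small $t$
\cite[Theorem 2]{FG}. This is a geometric argument in five steps, which relies on a study of the $r$-convex hulls of
triples of points. Next, the Green's function of $\Om_t$ is bounded from below \cite[Lemma 1]{FG}, by moving its pole,
estimating its mean over a circular arc, and passing to infinity with the Harnack distance. Finally, the Riesz
decomposition and the layer cake formula are applied to the near and the far parts of $\mu$.

Our observation is that the first part can be omitted, and that the second reduces to Harnack's inequality in two
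disks. Take the Green's function of the unbounded component of $\Om_t$ and extend it by zero to the other components.
The result is a nonnegative harmonic function, and Harnack's inequality applies to it however many components there
are. This gives the following statement, which contains Theorem A. As usual, $x_+=\max\{x,0\}$.

\begin{theorem}\label{main}
Suppose that $E$ is $r$-convex, $\Om$ is connected, and $v$ satisfies \eqref{growth}. Let $\p\ge0$ be locally
absolutely continuous on $(0,\infty)$, and let $\p_1(t)=\p(t)/t\to0$ as $t\to0+$. Then
\begin{equation}\label{concl}
\int_\Om\p(d(\z))\,\mu(d\z)\le C(E,\psi)\,K_v
\left\{\int_0^1(\p_1'(t))_+\,\psi(t/3)\,dt+\int_1^\infty(\p'(t))_+\,\psi(t/3)\,dt\right\}.
\end{equation}
\end{theorem}

We use no result of \cite{FG}. The only tools are Harnack's inequality, the basic properties of Green's functions,
and the Riesz decomposition theorem, each recalled where it is needed. Several ideas are borrowed, though. The general
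plan (Riesz decomposition, a lower bound for the Green's function, layer cake) is that of \cite{fg09, FG}. The
choice of two overlapping disks, and the comparison with the exterior of a disk for large $t$, also come from
\cite{FG}. In the unit disk, the Green's function of a single component of $\{d>t\}$ is used in \cite{fg19}. That
Harnack's inequality gives a linear lower bound near the boundary of a disk is classical: it is a standard proof of
Hopf's lemma for harmonic functions. For related work in higher dimensions see \cite{FR}.

\section{$r$-convexity and Harnack's inequality}\label{s2}

Harnack's inequality \cite[Theorem 1.3.1]{Ran} says that if $h\ge0$ is harmonic in $B(x,R)$ and $|w-x|\le\rho<R$, then
\begin{equation}\label{harn}
\frac{R-\rho}{R+\rho}\,h(x)\le h(w)\le\frac{R+\rho}{R-\rho}\,h(x).
\end{equation}
The next lemma is the only place where $r$-convexity enters.

\begin{lemma}\label{l1}
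Let $E$ be $r$-convex, $t>0$, and let $h\ge0$ be harmonic on $\Om_{t/3}\backslash\{\infty\}$. If $t<d(z)<r$, then
there is a point $a\in\C$ with $d(a)\ge r$ and
$$ h(z)\ge\frac{d(z)}{84\,r}\,h(a). $$
\end{lemma}

\begin{proof}
Put $\delta=d(z)$, and choose $a$ with $z\in B(a,r)\subset\C\backslash E$. Then $d(a)\ge r$. By the triangle
inequality, $d>\delta/3>t/3$ on each of the disks
$$ B(z,2\delta/3), \qquad B(a,r-\delta/3), $$
so $h$ is harmonic in both. Since $|z-a|<r$, the point $w=z+\frac{\delta}{2r}\,(a-z)$ satisfies
$$ |w-z|<\delta/2, \qquad |w-a|<r-\delta/2. $$
Now \eqref{harn}, applied in the first disk and then in the second, gives
$$ 7\,h(z)\ge h(w)\ge\frac{\delta/6}{2r}\,h(a). \qedhere $$
\end{proof}

\section{Green's functions: a bound from below}\label{s3}

A domain $D\ni\infty$ with non-polar boundary has a Green's function $G_D=G_D(\cdot,\infty)$. It is positive and
harmonic on $D\backslash\{\infty\}$, tends to $G_D(\infty)=+\infty$ at infinity, and increases with $D$; see
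\cite[Section 4.4]{Ran}.

For $s>0$ let $\Th_s$ be the component of $\Om_s$ that contains $\infty$. Its complement contains a disk, so its
boundary is non-polar. Define
$$ g_s=G_{\Th_s}\ \ {\rm on}\ \ \Th_s, \qquad g_s=0\ \ {\rm on}\ \ \Om_s\backslash\Th_s. $$
The components of $\Om_s$ are open, so $g_s$ is nonnegative and harmonic on the whole of $\Om_s\backslash\{\infty\}$.

\begin{lemma}\label{l2}
Let $E$ be $r$-convex and $\Om$ connected. There are constants $c>0$ and $0<t_0\le T$, depending only on $E$ and $r$,
such that for $t\in(0,t_0]\cup[T,\infty)$
\begin{equation}\label{lower}
g_{t/3}(z)\ge c\,\min\{d(z),1\}, \qquad z\in\Om_t.
\end{equation}
\end{lemma}

\begin{proof}
{\it Small $t$.} The domains $\Th_s$ increase as $s$ decreases to $0$. They cover $\Om$, because each point of $\Om$
is joined to $\infty$ by a path in $\Om$, and this path stays at a positive distance from $E$. Hence the compact set
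$F=\{z\in\ovl\C:\ d(z)\ge r\}$ lies in $\Th_{t_0/3}$ for some $t_0>0$. For $t\le t_0$, monotonicity in the domain gives
$$ g_{t/3}\ge m:=\min_F g_{t_0/3}>0 \qquad {\rm on}\ \ F. $$
By Lemma \ref{l1} with $h=g_{t/3}$, we then have $g_{t/3}(z)\ge m\,d(z)/(84\,r)$ for $z\in\Om_t\backslash F$.
These two bounds give \eqref{lower}.

{\it Large $t$.} Fix $e\in E$, and let $t\ge T:=\max\{t_0,\,3\,{\rm diam}\,E\}$. On the domain
$D=\{z:|z-e|>2t/3\}\cup\{\infty\}$ we have $d>2t/3-{\rm diam}\,E\ge t/3$, so $D\subset\Th_{t/3}$. If $z\in\Om_t$,
then $|z-e|>t$, and therefore
$$ g_{t/3}(z)\ge G_D(z)=\log\frac{3|z-e|}{2t}\ge\log\frac32\,. \qedhere $$
\end{proof}

\section{Proof of the main result and some consequences}\label{s4}

We need the Riesz decomposition theorem \cite[Theorem 4.5.4]{Ran}. Let $D\subset\ovl\C$ be a domain with non-polar
boundary, and let $v\not\equiv-\infty$ be subharmonic on $D$ and have a harmonic majorant. Then $v$ has a least
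harmonic majorant $u$, and
$$ v(z)=u(z)-\int_D G_D(z,\z)\,\mu(d\z), \qquad z\in D, $$
where $G_D(z,\z)=G_D(\z,z)$ is the Green's function of $D$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{growth}, the constant $K_v\psi(s)$ is a harmonic majorant of $v$ on $\Th_s$. The Riesz decomposition at
$z=\infty$, where $v$ vanishes, yields
\begin{equation}\label{jensen}
\int_{\Om_s}g_s(\z)\,\mu(d\z)\le K_v\,\psi(s), \qquad s>0.
\end{equation}
In particular, $\mu$ has no mass at $\infty$. Put $\nu(d\z)=\min\{d(\z),1\}\,\mu(d\z)$. We claim that
\begin{equation}\label{weak}
\nu(\Om_t)\le C(E,\psi)\,K_v\,\psi(t/3), \qquad t>0.
\end{equation}
For $t\le t_0$ and for $t\ge T$ this holds with the constant $1/c$, by \eqref{lower} and \eqref{jensen}. For
$t_0<t<T$ it follows from $\nu(\Om_t)\le\nu(\Om_{t_0})$ and $\psi(t/3)\ge\psi(T/3)$, with the constant
$\psi(t_0/3)/(c\,\psi(T/3))$.

The function $\Phi(t)=\p(t)/\min\{t,1\}$ is locally absolutely continuous on $(0,\infty)$, and $\Phi(0+)=0$. Hence
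$\Phi(x)\le\int_0^x(\Phi'(t))_+\,dt$, and by Tonelli's theorem
$$ \int_\Om\p(d(\z))\,\mu(d\z)=\int_\Om\Phi(d(\z))\,\nu(d\z)\le\int_0^\infty(\Phi'(t))_+\,\nu(\Om_t)\,dt. $$
Since $\Phi=\p_1$ on $(0,1)$ and $\Phi=\p$ on $(1,\infty)$, inserting \eqref{weak} gives \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem A]
It suffices to check that the integrals in \eqref{concl} are finite. Let $\p_1$ increase on $(0,\eta)$, $\eta<1$.
There $(\p_1')_+=\p_1'$ and $\psi(t/3)\le\psi(t/5)$. On $[\eta,1]$ the function $\p_1'$ is integrable, and both weights
are bounded. On $(1,\infty)$ we have $(\p')_+=\p'$. So \eqref{cond} implies what is needed.
\end{proof}

For power growth we recover \cite[Corollary 1]{FG}, with an explicit dependence on $\e$.

\begin{corollary}
Let $E$ and $v$ be as in Theorem \ref{main}, with $\psi(t)=t^{-q}$, $q>0$. Then for $0<\e<q$
$$ \int_{\{d\le1\}}d^{q+1+\e}(\z)\,\mu(d\z)+\int_{\{d>1\}}d^{q-\e}(\z)\,\mu(d\z)\le\frac{C(E,q)}{\e}\,K_v. $$
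\end{corollary}

\begin{proof}
Take $\p(t)=\min\{t^{q+1+\e},t^{q-\e}\}$. The expression in braces in \eqref{concl} equals $2q\,3^q/\e$.
\end{proof}

If $\mu$ has bounded support, say $d\le R$ on it, we may apply Theorem \ref{main} to $\p(\min\{t,R\})$. The second
integral in \eqref{concl} is then automatically finite, and this gives \cite[Corollary 2]{FG}.

\medskip

{\bf Example}. The assumption $\p_1(0+)=0$ cannot be removed from Theorem A. Let $E=\{0\}$, $\psi(t)=1/t$ and
$v(z)=1/|z|$, so that $\mu$ has density $(2\pi)^{-1}|z|^{-3}$ with respect to area. Put $\p(t)=t+t^3$ for $t\le1$ and
$\p(t)=3-1/t$ for $t>1$. The function $\p_1(t)=1+t^2$ increases on $(0,1)$, and the integrals in \eqref{cond} equal
$10$ and $3/2$. Thus all the other assumptions hold, whereas
$$ \int_\Om\p(d(\z))\,\mu(d\z)\ge\int_0^1\frac{d\rho}{\rho}=\infty. $$

\begin{thebibliography}{9}

\bibitem{Bla}
W. Blaschke, \emph{Eine Erweiterung des Satzes von Vitali \"uber Folgen analytischer Funktionen},
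Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Kl. {\bf 67} (1915), 194--200.

\bibitem{bgk}
A. Borichev, L. Golinskii and S. Kupin, \emph{A Blaschke-type condition and its application to complex Jacobi
matrices}, Bull. Lond. Math. Soc. {\bf 41} (2009), 117--123.

\bibitem{fg09}
S. Favorov and L. Golinskii, \emph{A Blaschke-type condition for analytic and subharmonic functions and application
to contraction operators}, Amer. Math. Soc. Transl. (2) {\bf 226} (2009), 37--47.

\bibitem{FG}
S. Favorov and L. Golinskii, \emph{Blaschke-type conditions on unbounded domains, generalized convexity, and
applications in perturbation theory}, Rev. Mat. Iberoam. {\bf 31} (2015), 1--32. Statements and numbering are quoted
from the preprint arXiv:1204.4283.

\bibitem{fg19}
S. Favorov and L. Golinskii, \emph{On a Blaschke-type condition for subharmonic functions with two sets of
singularities on the boundary}, arXiv:1901.02762.

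\bibitem{FR}
S. Favorov and L. Radchenko, \emph{The Riesz measure of functions subharmonic in the exterior of a compact set}
(Russian), Mat. Stud. {\bf 40} (2013). Not consulted for the present note.

\bibitem{Per}
J. Perkal, \emph{Sur les ensembles $\e$-convexes}, Colloq. Math. {\bf 4} (1956), 1--10.

\bibitem{Ran}
T. Ransford, \emph{Potential Theory in the Complex Plane}, London Math. Soc. Student Texts, vol.~28,
Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
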